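\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\az}{\alpha}
\newcommand{\bz}{\beta}
\newcommand{\lz}{\lambda}
\newcommand{\vez}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[Universal rings of fractions]{On universal rings of fractions of deformed preprojective algebras}
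\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a deformed preprojective algebra of a wild quiver, we determine all the
dimension vectors for which there is an embedding in a simple artinian ring
that preserves inner ranks. These embeddings are universal in the sense of
Cohn and Schofield. We also show that the algebra is coherent and compute its
Grothendieck group.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and let $Q$ be a finite connected
quiver with vertex set $I$. We allow loops and assume that $Q$ is \emph{wild},
that is, neither Dynkin nor Euclidean. For $\lz\in k^I$, let $\Pi=\Pi^\lz$ be
the deformed preprojective algebra of Crawley-Boevey and Holland \cite{CBH}.
We shall see that the modules $\Pi e_i$ form a basis of $K_0(\Pi)$. Thus each
$\az\in\Z^I$ assigns an integer $\az(P)$ to every finitely generated
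projective module $P$, with $\az(\Pi e_i)=\az_i$. The \emph{inner rank} of a
map $f$ between such modules is
$$\rho_\az(f)=\inf\{\az(P)\mid f\text{ factors through the finitely generated projective }P\}.$$

Let $\vphi:\Pi\to S$ be a homomorphism to a simple artinian ring, and write
$\ell$ for the length of an $S$-module. We say that $\vphi$ has \emph{type}
$\az$ if $\ell(S\vphi(e_i))=c\az_i$ for all $i$ and some $c>0$. We then put
$\rk_\vphi(f)=c^{-1}\ell(\im(S\otimes f))$. Always $\rk_\vphi\le\rho_\az$, and
$\vphi$ is called \emph{honest} if equality holds. An honest homomorphism is
universal: every map has at least as large a rank under it as under any other
homomorphism of the same type.

Let $(-,-)$ be the symmetric form of $Q$, let $\vez_i$ be the coordinate
vectors, and set
$$\cF=\{\az\in\Z^I\mid \az_i>0\text{ and }(\az,\vez_i)\le0\text{ for all }i\in I\}.$$
Admissible reflections of pairs $(\lz,\az)$ are recalled in \S2. We prove the
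following theorem.

\begin{thm}\label{main}
Let $\lz\in k^I$ and $0\ne\az\in\N^I$. Then $\Pi^\lz$ has an injective honest
homomorphism of type $\az$ to a simple artinian ring if and only if some
sequence of admissible reflections takes $(\lz,\az)$ to a pair $(\lz',\az')$
with $\az'\in\cF$. In particular, such an embedding exists for every $\lz$ and
every $\az\in\cF$, and for $\lz=0$ it exists for no other $\az$.
\end{thm}

The problem of deciding which rings have a universal field of fractions goes
back to Cohn, who showed that semifirs have one (see \cite{Co}). Dicks and
Sontag \cite{DS} characterized the rings with an honest embedding in a skew
field by Sylvester's law of nullity. Schofield \cite{Sc} extended the theory
to simple artinian rings and obtained honest homomorphisms for hereditary
algebras. For a path algebra they exist for every non-zero dimension vector.
In global dimension two, homological criteria have since been applied to group
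algebras and completed group algebras; see \cite{HL,JS}. Theorem \ref{main}
solves the problem of honest embeddings for deformed preprojective algebras,
for which we know of no earlier result or stated conjecture. Unlike the
hereditary case, the answer depends on the root system. We do not assume
$\lz\cdot\az=0$, so $\Pi^\lz$ need have no finite dimensional representations.

The proof uses the Calabi--Yau property of $\Pi$, which is recalled in \S2,
and a first embedding in a simple artinian ring, which is constructed in \S3.
That construction combines Amitsur's ultraproducts of division algebras
\cite{Am} with Crawley-Boevey's idea of representing $\Pi^\lz$ by differential
operators \cite{CB1}. In \S4 we deduce that $\Pi$ is coherent, by the argument
which Jaikin-Zapirain and Linton \cite{JL} use for group algebras, and we
compute $K_0(\Pi)$. For $\lz=0$ and $Q$ acyclic, graded coherence is due to
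Minamoto \cite{Mi}. The law of nullity is established in \S5 and the theorem
is proved in \S6. The last section contains two examples.

Throughout, modules are left modules unless otherwise stated. \emph{Finite
dimensional} refers to the dimension over $k$. For a finitely generated
projective module $P$ we write $P^\vee=\Hom_\Pi(P,\Pi)$.

\section{Deformed preprojective algebras}

An arrow $a$ has tail $t(a)$ and head $h(a)$, and $a=e_{h(a)}ae_{t(a)}$. The
double $\bar Q$ has a reverse arrow $a^*$ for each $a\in Q$. Put $a^{**}=a$,
$\epsilon(a)=1$ and $\epsilon(a^*)=-1$. Then
$$\Pi^\lz=k\bar Q\Big/\Big(\sum_{a\in Q}(aa^*-a^*a)-\sum_{i\in I}\lz_ie_i\Big),
\qquad
(\az,\bz)=2\sum_{i\in I}\az_i\bz_i-\sum_{a\in\bar Q}\az_{h(a)}\bz_{t(a)}.$$
Interchanging $a$ and $a^*$ defines an anti-automorphism of $\Pi$ which fixes
the $e_i$. We use it to pass between left and right modules.

Since $Q$ is wild, its adjacency matrix has a positive eigenvector with
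eigenvalue greater than $2$. Hence there is $\az^+\in\cF$ with
$(\az^+,\vez_i)\le-1$ for all $i$. It follows that $\cF$ spans $\mathbb Q^I$.

By \cite{CBK}, the algebra $\Pi$ is $2$-Calabi--Yau, with the self-dual
bimodule resolution
\begin{equation}\label{res}
0\to\bigoplus_{i\in I}\Pi e_i\otimes e_i\Pi\overset{\delta}\longrightarrow
\bigoplus_{a\in\bar Q}\Pi e_{h(a)}\otimes e_{t(a)}\Pi\longrightarrow
\bigoplus_{i\in I}\Pi e_i\otimes e_i\Pi\to\Pi\to0.
\end{equation}
If $\omega_a$ denotes the generator of the summand indexed by $a$, then
$\delta(e_i\otimes e_i)=\sum_{h(a)=i}\epsilon(a)(\omega_aa^*+a\omega_{a^*})$.
In particular, $\Pi$ has global dimension at most $2$. For a finite
dimensional module $L$, self-duality gives
\begin{equation}\label{dual}
\Hom_\Pi(L,\Pi)=\Ext^1_\Pi(L,\Pi)=0,\qquad \Ext^2_\Pi(L,\Pi)\cong\Hom_k(L,k).
\end{equation}

\begin{lem}\label{tor}
Let $M$ be a left and $N$ a right $\Pi$-module. If one of them has no non-zero
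finite dimensional submodule, then $\Tor_2^\Pi(N,M)=0$.
\end{lem}

\begin{proof}
By \eqref{res}, $\Tor_2^\Pi(N,M)$ consists of the tensors
$z=\sum_jn_j\otimes m_j$ in $\bigoplus_iNe_i\otimes_ke_iM$ such that
$$\sum_jn_jb\otimes m_j=\sum_jn_j\otimes bm_j\qquad\text{for all }b\in\bar Q.$$
The same identity holds for $b=e_i$. Write $z$ with the $n_j$ linearly
independent and the $m_j$ linearly independent. Then the span of the $m_j$ and
the span of the $n_j$ are both submodules. Hence $z=0$.
\end{proof}

Let $i$ be a vertex without loops. The reflection at $i$ is \emph{admissible}
for $(\lz,\az)$ if $\lz_i\ne0$. It takes this pair to $(r_i\lz,s_i\az)$, where
$$(r_i\lz)_j=\lz_j-(\vez_i,\vez_j)\lz_i,\qquad s_i\az=\az-(\az,\vez_i)\vez_i.$$
In this situation, \cite[Theorem 5.1]{CBH} gives a $k$-linear equivalence
$V\mapsto V'$ from $\Pi^\lz$-modules to $\Pi^{r_i\lz}$-modules. By its
construction, there are natural isomorphisms
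\begin{equation}\label{refl}
e_jV'\cong e_jV\quad(j\ne i),\qquad
e_iV'\oplus e_iV\cong\bigoplus_{a\in\bar Q,\ h(a)=i}e_{t(a)}V.
\end{equation}

Finally, for $\bz\in\N^I$ put $p(\bz)=1-\frac12(\bz,\bz)$. A point of the
representation variety $\Rep(\Pi^0,\bz)$ is a pair $(X,\eta)$, where
$X\in\Rep(Q,\bz)$ and $\eta=(\eta_a)_{a\in Q}$ represents the arrows $a^*$,
such that
$$\mu_X(\eta):=\sum_{a\in Q}(X_a\eta_a-\eta_aX_a)=0.$$

\begin{lem}\label{gen}
Let $\bz=m\az$ with $\az\in\cF$ and $m\ge2$. Over any algebraically closed
field, $\Rep(\Pi^0,\bz)$ is irreducible, and its general point $(X,\eta)$ is a
simple module with $\dim\End_Q(X)=1$ and $\eta\ne0$.
\end{lem}

\begin{proof}
By \cite[Theorem 8.1]{CB2}, a root in the fundamental region is the dimension
vector of a simple $\Pi^0$-module unless its support is Euclidean or one of
its coordinates is $1$. Neither exception applies to $\bz$. By
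\cite[Theorem 1.2]{CB2}, the variety $\Rep(\Pi^0,\bz)$ is therefore
irreducible of dimension $\dim\Rep(Q,\bz)+p(\bz)$, and its general point is
simple. Its fibre over $X\in\Rep(Q,\bz)$ is the vector space $\ker\mu_X$, of
dimension
$$\dim\Ext^1_Q(X,X)=p(\bz)-1+\dim\End_Q(X).$$
Thus $\dim\End_Q(X)=1$ for general $X$. Since $p(\bz)\ge1$, the general $\eta$
is non-zero.
\end{proof}

\section{A first embedding}

In this section we fix $\az\in\cF$ and put $N=\sum_i\az_i$. Matrices of size
$N$ are divided into blocks of sizes $\az_i$, and $e_i$ is always sent to the
$i$th block idempotent.

\begin{lem}\label{level}
For each $m\ge2$ there are a skew field $E_m$, containing $k$ in its centre,
and matrices $X_a,\eta_a,\theta_a$ $(a\in Q)$ over $E_m$, of sizes
$\az_{h(a)}\times\az_{t(a)}$ for $X_a$ and $\az_{t(a)}\times\az_{h(a)}$ for
$\eta_a,\theta_a$, with the following properties.
\begin{enumerate}
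\item $\mu_X(\eta)=0$ and $\mu_X(\theta)=\sum_i\lz_ie_i$.
\item An element of $\Pi^0$ which vanishes at $(X,\eta)$ annihilates every
$\Pi^0$-module of dimension vector $m\az$.
\item No non-zero column $w\in E_m^N$ satisfies $\eta_aX_\pi w=0$ for all
$a\in Q$ and all paths $\pi$ in $Q$ of length at most $N$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a field $F\supseteq k$ and a central division $F$-algebra $\Delta$ of
degree $m$. For instance, take the skew Laurent series over
$k(x_1,\dots,x_m)$ twisted by a cyclic permutation of the variables. The
$F$-vector space
$$U=\bigoplus_{a\in Q}\Mat_{\az_{h(a)}\times\az_{t(a)}}(\Delta)$$
becomes $\Rep(Q,m\az)$ over the algebraic closure $\bar F$. Let $X$ be the
generic element of $U$, with coordinates in the rational function field
$F(U)$. Let $\eta$ be the generic element of the $F(U)$-vector space
$\ker\mu_X$, and let $K$ be obtained from $F(U)$ by adjoining the coordinates
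of $\eta$. Since $K/F$ is purely transcendental,
$\Delta_K=\Delta\otimes_FK$ is a division algebra.

After tensoring with $\bar F$, the pair $(X,\eta)$ is the generic point of
$\Rep(\Pi^0,m\az)$, by Lemma \ref{gen}. This gives (2). It also shows that
$\eta\ne0$ and that $(X,\eta)$ has no proper non-zero subrepresentation over
$\Delta_K$. Further, the image of the $K$-linear map $\mu_X$ is orthogonal to
$\End_Q(X)$ under the trace form, and has codimension $\dim\End_Q(X)=1$. It
therefore consists of all block diagonal matrices over $\Delta_K$ whose
reduced trace $\tr$ is zero.

Let $W_j\subseteq\Delta_K^N$ be the common kernel of the $\eta_aX_\pi$ with
$\pi$ of length at most $j$. We have $w\in W_{j+1}$ if and only if $w\in W_0$
and $X_aw\in W_j$ for all $a$. So the descending chain $(W_j)$ is constant
from $j=N$ on, and $W_N$ is a subrepresentation killed by $\eta$. Hence
$W_N=0$. The rank of a matrix does not change under extension of skew fields,
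so (3) holds over every skew field containing $\Delta_K$.

It remains to find $\theta$. As $\eta\ne0$, there is $v\in U$ with
$\tr(\sum_a\eta_av_a)\ne0$. Extend differentiation in the direction $v$ to an
$F$-derivation $\partial$ of $K$, and then to $\Delta_K$. Thus $\partial X=v$.
Let $E_m$ be the skew field of fractions of the Ore domain
$\Delta_K[y;\partial]$, in which $yx=xy+\partial x$. For $c\in K$ and matrices
$\zeta_a$ over $\Delta_K$, put $\theta_a=c\,\eta_ay+\zeta_a$. Then
$$\mu_X(\theta)=c\,\mu_X(\eta)y-c\sum_a\eta_av_a+\mu_X(\zeta)
=\mu_X(\zeta)-c\sum_a\eta_av_a.$$
Choose $c$ so that $\sum_i\lz_ie_i+c\sum_a\eta_av_a$ has reduced trace zero,
and then choose $\zeta$ so that this matrix is $\mu_X(\zeta)$. This gives (1).
\end{proof}

\begin{prop}\label{emb}
There are a skew field $D$ and an injective homomorphism
$\vphi:\Pi^\lz\to S=\Mat_N(D)$ such that $\vphi(e_i)$ has rank $\az_i$ and
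the left $\Pi^\lz$-module $S$ has no non-zero finite dimensional submodule.
The same holds with ``right'' in place of ``left''. Moreover,
$\gr\Pi^\lz\cong\Pi^0$ for the filtration by path length.
\end{prop}

\begin{proof}
Let $E$ be a non-principal ultraproduct of the $E_m$. We obtain matrices
$X,\eta,\theta$ over $E$ which satisfy (1) and (3) of Lemma \ref{level}.

The homomorphism $\vphi_0:\Pi^0\to\Mat_N(E)$ given by $(X,\eta)$ is injective.
Indeed, a non-zero $x\in\Pi^0$ acts non-trivially on the quotient of $\Pi^0$
by all sufficiently long paths. Since all $\az_i>0$, for every large $m$ we can
add one-dimensional modules to this quotient to reach the dimension vector
$m\az$. By (2), $x$ is then non-zero over $E_m$ for all large $m$.

Let $t$ be a central indeterminate and $D=E(\!(t^{-1})\!)$. By (1), the
assignment
$$a\mapsto X_a,\qquad a^*\mapsto\eta_at+\theta_a\qquad(a\in Q)$$
defines a homomorphism $\vphi:\Pi^\lz\to\Mat_N(D)$. Let $B$ be a set of paths
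forming a basis of $\Pi^0$. By induction on length, every path of length $n$
is, in $\Pi^\lz$, a combination of elements of $B$ of length at most $n$.
Consider a non-trivial combination $x$ of elements of $B$. Let $d$ be the
largest number of starred arrows in a path occurring in $x$, and let $x_d$ be
the part of $x$ with $d$ starred arrows. The coefficient of $t^d$ in
$\vphi(x)$ is $\vphi_0(x_d)\ne0$. Hence $B$ is a basis of $\Pi^\lz$, the map
$\vphi$ is injective, and $\gr\Pi^\lz\cong\Pi^0$.

As a left module, $S$ is a direct sum of copies of $D^N$. Suppose that
$L\subseteq D^N$ is a non-zero finite dimensional submodule. After multiplying
by a power of $t$, we may assume that $L\subseteq E[\![t^{-1}]\!]^N$ and that
the set $\bar L\subseteq E^N$ of constant terms is non-zero. Then $\bar L$ is
stable under the $e_i$ and the $X_a$. Since $(\eta_at+\theta_a)L\subseteq L$,
we also have $\eta_a\bar L=0$. This contradicts (3).

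The statement for right modules follows by applying the anti-automorphism of
$\Pi^\lz$ and passing to the opposite ring of $S$.
\end{proof}

\section{Coherence and projective modules}

\begin{thm}\label{coh}
The algebra $\Pi=\Pi^\lz$ is left and right coherent. Thus every finitely
presented module has a resolution of length at most $2$ by finitely generated
projective modules.
\end{thm}

\begin{proof}
Let $\Pi\subseteq S$ be the right-hand embedding of Proposition \ref{emb} for
$\az^+$. Consider an exact sequence
$$0\to K\to P\to P'\to M\to0$$
with $P,P'$ finitely generated projective. Then $K$ is projective, and the
kernel of $S\otimes K\to S\otimes P$ is $\Tor_2^\Pi(S,M)$, which is zero by
Lemma \ref{tor}. Hence $S\otimes K$ is finitely generated.

Write $K$ as a direct summand of a free module $\Pi^{(J)}$. The image of
$S\otimes K$ in $S^{(J)}$ involves only a finite set $J_0$ of coordinates.
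Since $\Pi\to S$ is injective, $K\subseteq\Pi^{J_0}$. So $K$ is a direct
summand of $\Pi^{J_0}$ and is finitely generated. The right-hand statement
follows by symmetry.
\end{proof}

The next result is an analogue of Quillen's theorem on filtered rings
\cite[\S6]{Qu}. That theorem assumes a noetherian associated graded ring, so
we give a direct argument.

\begin{prop}\label{K0}
The classes $[\Pi e_i]$, $i\in I$, form a $\Z$-basis of $K_0(\Pi)$. If
$\az\in\cF$, then $\az(P)>0$ for every non-zero finitely generated projective
module $P$.
\end{prop}

\begin{proof}
Let $R=\bigoplus_n(F_n\Pi)z^n$ be the Rees ring of the filtration by path
length. Then $R/zR\cong\Pi^0$ by Proposition \ref{emb}, and $R/(z-1)R=\Pi$.
Call a graded $R$-module \emph{perfect} if it has a finite resolution by
finitely generated graded projective modules. These projectives are sums of
shifts of the $Re_i$. Perfect modules are closed under direct summands, and
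they have the two-out-of-three property for short exact sequences.

We claim that a finitely presented graded $R$-module $C$ with $z^nC=0$ is
perfect. Each $\Pi^0e_i$ is perfect. Hence, by Theorem \ref{coh} for $\lz=0$,
so is every finitely presented graded $\Pi^0$-module, and in particular so is
$C/zC$. Therefore $zC$ is finitely presented. It is killed by $z^{n-1}$, and
the claim follows by induction.

Now let $P=\Pi^se$, where $e$ is an idempotent matrix with entries in
$F_n\Pi$. Put $\tilde e=ez^n$, so that $\tilde e^2=z^n\tilde e$, and let
$$M=R^s\tilde e,\qquad M'=R^s(z^n-\tilde e).$$
Right multiplication by $\tilde e$ acts as $z^n$ on $M$ and as zero on $M'$,
so $M\cap M'=0$. The finitely presented module $R^s/(M\oplus M')$ is killed by
$z^n$, and so it is perfect. Hence $M$ is perfect. Setting $z=1$ is an exact
functor on graded modules, and it takes $M$ to $P$. Thus $P$ has a finite
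resolution by finite sums of the $\Pi e_i$, and these classes generate
$K_0(\Pi)$.

For $\az\in\cF$, take $S$ as in Proposition \ref{emb}. Then
$P\mapsto\ell(S\otimes P)$ is a homomorphism $K_0(\Pi)\to\Z$ which sends
$[\Pi e_i]$ to $\az_i$. Since $\cF$ spans $\mathbb Q^I$, the generators are
linearly independent. Finally, $P$ embeds in $S\otimes P$, so $\az(P)>0$ when
$P\ne0$.
\end{proof}

By Theorem \ref{coh}, each $\az\in\Z^I$ extends to an additive function on
finitely presented left or right modules. We have $\az(P^\vee)=\az(P)$.
Tensoring \eqref{res} with a finite dimensional left or right module $L$ gives
\begin{equation}\label{euler}
\az(L)=(\az,\mathbf{dim}\,L).
\end{equation}

\section{The law of nullity}

\begin{lem}\label{ext2}
If $M$ is a finitely presented $\Pi$-module, then $\Ext^2_\Pi(M,\Pi)$ is finite
dimensional.
\end{lem}

\begin{proof}
Let $\Pi\subseteq S$ be the right-hand embedding of Proposition \ref{emb} for
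$\az^+$, and let $L\subseteq M$ be a finite dimensional submodule. Since
$\Tor_2^\Pi(S,M/L)=0$, we have
$$\az^+(M/L)=\ell(S\otimes M/L)-\ell(\Tor_1^\Pi(S,M/L))\le\ell(S\otimes M).$$
On the other hand, \eqref{euler} and the choice of $\az^+$ give
$\az^+(M/L)\ge\az^+(M)+\dim L$. Thus $\dim L$ is bounded.

Choose $L$ of maximal dimension. Then $M/L$ has no non-zero finite dimensional
submodule, so it has flat dimension at most $1$ by Lemma \ref{tor}. Its first
syzygy is flat and, by Theorem \ref{coh}, finitely presented. Hence $M/L$ has
projective dimension at most $1$. It follows that
$\Ext^2_\Pi(M,\Pi)\cong\Ext^2_\Pi(L,\Pi)$, which is finite dimensional by
\eqref{dual}.
\end{proof}

Consider the following conditions on a pair $(\lz,\az)$.
\begin{enumerate}
\item[(P)] $\az(P)>0$ for every non-zero finitely generated projective
$\Pi^\lz$-module $P$.
\item[(F)] $\az(L)\le0$ for every finite dimensional $\Pi^\lz$-module $L$.
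\end{enumerate}
By \eqref{euler} and $k$-duality, (F) is equivalent to the same condition for
right modules.

\begin{prop}\label{null}
Assume {\rm(P)} and {\rm(F)}. If $P\overset f\to P'\overset g\to P''$ are maps
between finitely generated projective modules and $gf=0$, then
$$\rho_\az(f)+\rho_\az(g)\le\az(P').$$
\end{prop}

\begin{proof}
Let $\iota:K\to P'$ be the kernel of $g$, and let $K'$ be the kernel of
$\iota^\vee$. Both $K$ and $K'$ are finitely generated projective by Theorem
\ref{coh}. The map $f$ factors through $K$. The map $g^\vee$ factors through
$K'$, so $g$ factors through $K'^\vee$. We have an exact sequence
$$0\to K'\to P'^\vee\to K^\vee\to C\to0,\qquad C=\Ext^2_\Pi(\coker g,\Pi).$$
By Lemma \ref{ext2} and (F), $\az(C)\le0$. Therefore
$$\rho_\az(f)+\rho_\az(g)\le\az(K)+\az(K')=\az(P')+\az(C)\le\az(P').\qedhere$$
\end{proof}

\begin{lem}\label{comb}
A pair $(\lz,\az)$ satisfies {\rm(P)} and {\rm(F)} if and only if admissible
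reflections take it to a pair $(\lz',\az')$ with $\az'\in\cF$.
\end{lem}

\begin{proof}
Let the reflection at $i$ be admissible, and use the equivalence of \S2. By
\eqref{refl} and Yoneda's lemma, $\Pi^{r_i\lz}e_j$ corresponds to
$\Pi^\lz e_j$ for $j\ne i$, while $\Pi^{r_i\lz}e_i$ corresponds to a module
$P$ with
$$P\oplus\Pi^\lz e_i\cong\bigoplus_{a\in\bar Q,\ h(a)=i}\Pi^\lz e_{t(a)}.$$
Thus $\az(P)=(s_i\az)_i$, and the equivalence identifies the function $\az$
with the function $s_i\az$. So (P) and (F) are invariant under admissible
reflections. They hold for $\az\in\cF$ by Proposition \ref{K0} and
\eqref{euler}.

Conversely, assume (P) and (F). Then all $\az_i>0$. If $\az\notin\cF$, choose
$i$ with $(\az,\vez_i)>0$. There is no loop at $i$. If $\lz_i$ were zero, there
would be a module of dimension vector $\vez_i$, contrary to (F). So the
reflection at $i$ is admissible. It lowers $\sum_j\az_j$, and we conclude by
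induction.
\end{proof}

\section{Honest embeddings}

A \emph{Sylvester map rank function} on a ring $A$ assigns a number
$\rho(f)\ge0$ to each map between finitely generated projective modules, in
such a way that $\rho(1_A)=1$ and
$$\rho(gf)\le\min(\rho(f),\rho(g)),\qquad
\rho\begin{pmatrix}f&0\\0&g\end{pmatrix}=\rho(f)+\rho(g)\le
\rho\begin{pmatrix}f&h\\0&g\end{pmatrix}.$$
We need the following result of Schofield \cite[Theorem 7.12]{Sc}.

\begin{thm}\label{sch}
Every Sylvester map rank function on a $k$-algebra which takes values in
$\frac1n\Z$, for some $n$, is induced by a homomorphism to a simple artinian
ring.
\end{thm}

\noindent{\it Proof of Theorem \ref{main}.}
By Lemma \ref{comb}, we must show that an injective honest homomorphism of
type $\az$ exists if and only if (P) and (F) hold.

Assume (P) and (F), and put $N=\az(\Pi)=\sum_i\az_i$. If $1_P$ factors through
a projective module, then $P$ is a direct summand of it. So
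$\rho_\az(1_P)=\az(P)$ by (P). The inequalities
$\rho_\az(gf)\le\min(\rho_\az(f),\rho_\az(g))$ and
$\rho_\az(f\oplus g)\le\rho_\az(f)+\rho_\az(g)$ are clear. Now suppose that
$$\begin{pmatrix}f&h\\0&g\end{pmatrix}
=\begin{pmatrix}u_1\\u_2\end{pmatrix}\begin{pmatrix}v_1&v_2\end{pmatrix}$$
is a factorization through $P$. Then $f=u_1v_1$, $g=u_2v_2$ and $u_2v_1=0$. By
Proposition \ref{null},
$$\rho_\az(f)+\rho_\az(g)\le\rho_\az(v_1)+\rho_\az(u_2)\le\az(P).$$
Hence $\rho_\az/N$ is a Sylvester map rank function with values in
$\frac1N\Z$. By Theorem \ref{sch}, it is induced by a homomorphism $\vphi$ to a
simple artinian ring, and $\vphi$ is honest of type $\az$. If $\vphi(x)=0$,
then right multiplication by $x$ factors through a projective module $P$ with
$\az(P)=0$. By (P), we get $P=0$ and $x=0$.

Conversely, let $\vphi:\Pi\to S$ be injective and honest of type $\az$. Every
projective module $P$ embeds in $S\otimes P$, so (P) holds. We claim that if
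$\iota:K\to P'$ is the kernel of a map $g:P'\to P''$ between finitely generated
projective modules, then
\begin{equation}\label{full}
\rk_\vphi(\iota)=\az(K).
\end{equation}
Since $\vphi$ is honest, there is a factorization $\iota=uv$ through a module
$P$ with $\az(P)=\rk_\vphi(\iota)$. Comparing lengths shows that $S\otimes v$
is surjective. Hence $S\otimes gu=0$, and so $gu=0$ because $\vphi$ is
injective. Thus $u=\iota w$ for some $w$, and $wv=1_K$. So $S\otimes v$ is
bijective and $\az(K)=\az(P)$. This proves \eqref{full}. Both $\rho_\az$ and
$\rk_\vphi$ are preserved by $(-)^\vee$, so \eqref{full} also holds for right
modules.

Let $L$ be a finite dimensional module, with a resolution
$$0\to P_2\overset{d_2}\longrightarrow P_1\overset{d_1}\longrightarrow P_0\to L\to0$$
by finitely generated projective modules. Then $d_2$ is the kernel of $d_1$,
and $d_1^\vee$ is the kernel of $d_2^\vee$ by \eqref{dual}. Since $d_1d_2=0$,
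we obtain from \eqref{full} that
$$\az(P_2)+\az(P_0)=\rk_\vphi(d_2)+\rk_\vphi(d_1)\le\az(P_1).$$
This says that $\az(L)\le0$, so (F) holds. For the last assertion of the
theorem, note that no reflection is admissible when $\lz=0$. \qed

\begin{cor}\label{univ}
If $(\lz,\az)$ satisfies the condition of Theorem \ref{main}, then
$\rho_\az/N$ is the largest Sylvester map rank function $\rho$ on $\Pi^\lz$
with $\rho(1_{\Pi e_i})=\az_i/N$ for all $i$, where $N=\sum_i\az_i$.
\end{cor}

\begin{proof}
By Proposition \ref{K0}, any such $\rho$ satisfies $\rho(1_P)=\az(P)/N$ for all
$P$. So $\rho(f)\le\az(P)/N$ whenever $f$ factors through $P$.
\end{proof}

\begin{rem}
If $\lz\cdot\az=0$, the corollary bounds the rank of $f$ on a module of
dimension vector $m\az$ by $m\rho_\az(f)$. We have not determined whether this
bound is attained for large $m$.
\end{rem}

\section{Examples: one vertex and five subspaces}

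\begin{example}
Let $Q$ have one vertex and $g\ge2$ loops, so that
$$\Pi^\lz=k\langle x_1,y_1,\dots,x_g,y_g\rangle\Big/\Big(\sum_j[x_j,y_j]-\lz\Big).$$
Here $\az=1$ lies in $\cF$, and every homomorphism to a skew field has type
$\az$. The rank function $\rho_\az$ is integer valued, so it comes from an
embedding in a skew field \cite{Ma}. By Corollary \ref{univ}, the skew subfield
generated by the image is a universal field of fractions in the sense of
\cite{Co}. This holds for every $\lz\in k$ and in every characteristic.
\end{example}

\begin{example}
Let $Q$ be the star with centre $0$ and five leaves. The vector
$\az=(2;1,1,1,1,1)$ lies in $\cF$, so every $\Pi^\lz$ has an honest embedding
of this type. Now take $\bz=s_0\az=(3;1,1,1,1,1)$. By Theorem \ref{main},
there is an honest embedding of type $\bz$ whenever $\lz_0\ne0$.

For $\lz=0$ there is no largest rank function of type $\bz$ at all, honest or
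not. Indeed, the relation at the centre gives maps
$$\Pi e_0\longrightarrow\bigoplus_{j=1}^5\Pi e_j\longrightarrow\Pi e_0$$
whose composite is zero. Each of them has rank $3$ on some module of dimension
vector $\bz$, namely a general representation of one of the two orientations
in which $0$ is a sink or a source. A rank function dominating both modules
would satisfy $3+3\le5$.
\end{example}

\end{document}
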